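# Half the regularity suffices: sharp weak rates for the Euler scheme with Brownian and Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal weak rate of the Euler scheme for $dX=G(X_-)\,dZ$ without any non-degeneracy assumption. Suppose that the Lévy process $Z$ has order $\alpha\in(0,2]$ and a finite moment of order $\mu$, that $G$ has Hölder regularity $\beta\ge1$, and that the test function has regularity $\nu$. Then the optimal rate is $\min(\alpha,\beta,\nu,\mu)/\alpha$. In particular, $C^{1,1}$ data and finite variance give order one. For autonomous non-degenerate equations driven by Brownian or $\alpha$-stable noise, we improve the classical rate $\min(1,\beta/\alpha)$ to the optimal rate $\min(1,2\beta/\alpha)$.

## 1. Results

Write $\|f\|$ for the supremum norm, $[f]_\theta$ for the $\theta$-Hölder seminorm, and $\|U\|_k=(E|U|^k)^{1/k}$. For $s=j+\theta$ with $j\in\mathbb N_0$ and $\theta\in(0,1]$, let $\mathcal C^s$ be the space with norm
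$$|f|_s=\sum_{i\le j}\|\nabla^if\|+[\nabla^jf]_\theta .$$
Thus $\mathcal C^1$ consists of the bounded Lipschitz functions, and $\mathcal C^2=C_b^{1,1}$.

Let $Z$ be a Lévy process in $\mathbb R^m$ with Lévy measure $\pi$. Following [M], we say that $Z$ has *order* $\alpha\in(0,2]$ if:

- $\int_{|z|\le1}|z|^\alpha\pi(dz)<\infty$;
- $Z$ has no Gaussian part when $\alpha<2$;
- $Z$ is the sum of its jumps when $\alpha<1$.

Every Lévy process has order 2. Take a deterministic partition $(t_i)$ of $[0,1]$ with mesh at most $\delta\le1$, and put $\underline t=t_i$ for $t\in(t_i,t_{i+1}]$. For $G:\mathbb R^d\to\mathbb R^{d\times m}$, the equation and its Euler scheme are
$$X_t=x+\int_0^tG(X_{s-})\,dZ_s,\qquad Y_t=x+\int_0^tG(Y_{\underline s})\,dZ_s .$$
Drift and Brownian terms are included as components of $Z$. The weak error is
$$\mathcal E(g)=Eg(Y_1)-Eg(X_1).$$

### Possibly degenerate equations

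Protter and Talay [PT] proved order one with four bounded derivatives and eight moments. Mikulevičius [M] proved the rate $\beta/\alpha-1$ for $G\in\mathcal C^{\beta\vee1}$, $g\in\mathcal C^\beta$ and $\beta$ moments, where $\alpha<\beta\le2\alpha$. For Brownian noise, the duality method of Clément, Kohatsu-Higa and Lamberton [CKL] gives order one for $C_b^3$ data. These are the best previous results that I know of.

**Theorem 1.** *Let $Z$ have order $\alpha$, let $0<r\le\alpha$, and let $G\in\mathcal C^{r\vee1}$. Assume $\int_{|z|>1}|z|^r\pi(dz)<\infty$. Then*
$$|\mathcal E(g)|\le C|g|_r\,\delta^{r/\alpha},$$
*with $C$ independent of $g$, $x$ and the partition. The moment assumption can be replaced by the weaker condition that*
$$\mathcal Bv(x)=\int_{|z|>1}v(x+G(x)z)\,\pi(dz)\quad\text{is a bounded operator on }\mathcal C^r.\tag{B}$$

So $G\in\mathcal C^\beta$ with $\beta\ge1$, $g\in\mathcal C^\nu$ and $E|Z_1|^\mu<\infty$ give the rate
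$$\kappa=\frac{\min(\alpha,\beta,\nu,\mu)}{\alpha}.$$
Order one is reached, without logarithmic loss, at $r=\alpha$. This is where the rate in [M] vanishes. For $r\le1$ the theorem essentially follows from strong error estimates, so its substance is the range $1<r\le\alpha$.

**Theorem 2 (optimality).** *Let $\alpha\in(0,2]$, $\beta\ge1$, $\nu,\mu>0$ and $\kappa'>\kappa$. There are a Lévy process $Z$ of order $\alpha$ with $E|Z_1|^\mu<\infty$, a coefficient $G\in\mathcal C^\beta$ and a function $g\in\mathcal C^\nu$ such that, on the uniform grids with $n$ steps,*
$$n^{\kappa'}|\mathcal E(g)|\to\infty .$$
*If $\alpha=2$ and $\beta\wedge\nu<2$, there is such a continuous diffusion with $|\mathcal E(g)|\ge c\,n^{-(\beta\wedge\nu)/2}$ for large $n$.*

The last section of [M] raises two questions. The first concerns symmetric $\alpha_0$-stable noise with a degenerate coefficient. Theorem 1 gives every rate below $\min(\alpha_0,\beta,\nu)/\alpha_0$ in that case.

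The second concerns the scalar equation
$$dX=a(X)\,dt+b(X)\,dW+G(X_-)\,dS,\tag{1}$$
where $S$ is symmetric $\lambda$-stable, $0<\lambda<1$, and $G\ge0$. For $a,b,G^\lambda\in\mathcal C^4$ and $g\in\mathcal C^\nu$ with $\nu\le4$, [M] conjectures the rate $\nu/4$, despite the heavy tails. More is true.

**Corollary 3.** *If $a,b,G^\lambda\in\mathcal C^2$ in (1), then $|\mathcal E(g)|\le C|g|_\nu\,\delta^{\nu/2}$ for $0<\nu\le2$.*

### Non-degenerate equations

Now consider
$$dX=b(X)\,dt+G(X_-)\,dS,\qquad Ee^{i\xi\cdot S_t}=e^{-t|\xi|^\alpha},\qquad \inf|\det G|>0,\tag{2}$$
in $\mathbb R^d$, with $\alpha\in(0,2]$ and $b=0$ if $\alpha<1$.

For $\beta$-Hölder coefficients, Mikulevičius and Platen [MP] obtained the rate $\beta/2$ when $\alpha=2$ and $\beta<1$. Mikulevičius and Zhang [MZ] obtained $\min(1,\beta/\alpha)$ in general. Konakov and Menozzi [KM] obtained essentially $\beta/2$ for densities. Better rates are known when only the drift is rough [H, JM]. In particular, Jourdain and Menozzi [JM] obtain $1-(1-2\beta)^+/\alpha$ for additive noise.

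**Theorem 4.** *Let $0<\beta<\alpha$, with $\beta\ne\alpha/2$ and $\beta,\alpha+\beta\notin\mathbb N$. Use the uniform grid with $\delta=1/n$.*

*(a) If $b,G\in\mathcal C^\beta$ in (2), then*
$$|\mathcal E(g)|\le C|g|_{\alpha+\beta}\,\delta^{\min(1,\,2\beta/\alpha)}.$$

*(b) Let $\beta<\alpha/2$, $d=1$ and $b=0$. There are coefficients $G_n$, bounded in $\mathcal C^\beta$ and bounded away from zero, for which the $n$-step error satisfies $|\mathcal E(\cos)|\ge c\,n^{-2\beta/\alpha}$ for large $n$.*

Thus the exponent is optimal uniformly over Hölder balls. Elliptic diffusions with Lipschitz coefficients have every weak order below one. Unlike [MP], Theorem 4 requires autonomous coefficients and a uniform grid.

### Method

We linearise the error and use duality, as in [CKL]. This produces an adjoint field $w$ that is too rough for a further integration by parts. Instead, at every dyadic time scale we exchange two adjacent blocks of the noise, a device related to the antithetic coupling of Giles and Szpruch [GS].

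The endpoint $r=\alpha$ also needs a commutator estimate in the spirit of Constantin, E and Titi [CET]. Our estimates on $w$ play the role that path regularity plays for backward SDEs [Z]. Theorem 4 uses a multiscale version of the freezing argument of Debussche and Fournier [DF].

## 2. Bounded jumps: first reductions

In Sections 2–4, $\pi$ is supported in the unit ball and the horizon is $T\le1$. Constants depend only on $d,m,\alpha,r$ and on bounds for $|G|_{r\vee1}$, for $\int|z|^\alpha\pi(dz)$, and for the drift and Gaussian covariance of $Z$. Let $X^x$ be the solution started at $x$, and let $P_t$ be its semigroup.

**Proposition 5.** *For $t,T\le1$, we have $|P_tg|_r\le C|g|_r$ and*
$$|Eg(Y_T)-Eg(X_T)|\le C|g|_r\,\delta^{r/\alpha}.$$

For $k\ge\alpha$, $t\le1$ and predictable $H$, we have the standard inequality
$$E\sup_{s\le t}\Big|\int_0^sH\,dZ\Big|^k\le C_kE\int_0^t|H_s|^k\,ds.\tag{3}$$
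It follows from subadditivity for $k\le1$, from the Burkholder–Davis–Gundy inequality and subadditivity for $1<k<2$, and from Kunita's inequality for $k\ge2$.

Put $\psi_t(x)=X_t^x-x$, $e=Y-X$ and $\eta=\delta^{1/\alpha}$. By (3) and Gronwall's lemma,
$$\|\psi_t(x)\|_\alpha\le Ct^{1/\alpha},\quad \|\psi_t(x)-\psi_t(y)\|_\alpha\le Ct^{1/\alpha}|x-y|,\quad \|X_t^x-X_t^y\|_k\le C_k|x-y|,\tag{4}$$
$$\big\|\sup_{t\le T}|e_t|\big\|_\alpha\le C\eta,\qquad \|e_t-e_{\underline t}\|_\alpha\le C\eta^2.\tag{5}$$
These prove Proposition 5 when $r\le1$.

Assume from now on that $1<r\le\alpha$ and $|g|_r\le1$. Put
$$\gamma=\alpha-1,\qquad \alpha'=\alpha/\gamma\ge2.$$
We repeatedly use Hölder's inequality with exponents $\alpha,\alpha'$, together with $\||U|^\theta\|_{\alpha'}\le\|U\|_\alpha^\theta$ for $0<\theta\le\gamma$.

By mollification we may assume $G,g\in C_b^\infty$. We may also assume that
$$Z_t=bt+M_t,\qquad M\text{ a compensated compound Poisson process}.$$
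To see this, delete the compensated jumps smaller than $\epsilon$. Replace a Gaussian part of covariance $\sum_jv_jv_j^\top$ by jumps with Lévy measure $(2\epsilon^2)^{-1}\sum_j(\delta_{\epsilon v_j}+\delta_{-\epsilon v_j})$. The quantities on which the constants depend stay bounded.

As $\epsilon\to0$, these processes converge in law to $Z$, with bounded expected quadratic variations. The solutions therefore converge in law [KP, Theorem 5.4], and so do the Euler schemes on a fixed partition. Both assertions of Proposition 5 pass to the limit.

Write $x\oplus z=x+G(x)z$. Define the frozen generator
$$L_yf(x)=\nabla f(x)\cdot G(y)b+\int\big[f(x+G(y)z)-f(x)-\nabla f(x)\cdot G(y)z\big]\pi(dz),$$
and put $Lf(x)=L_xf(x)$. For $f:\mathbb R^d\to\mathbb R^d$, define
$$\mathcal Df(x)=\int[f(x\oplus z)-f(x)]\otimes z\,\pi(dz).$$
Then $\|\mathcal Df\|\le C[f]_\gamma$. A colon denotes the scalar product of matrices.

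## 3. The adjoint field

Consider $C_b^\infty$ functions $\Phi:\mathbb R^d\to\mathbb R^d$ and $B:\mathbb R^d\to\mathcal L(\mathbb R^d,\mathbb R^{d\times m})$ with $\|\Phi\|+\|B\|\le C$. We will use the pair $(\nabla g,\nabla G)$ and its mollifications. Put $N_\theta=1+[\Phi]_\theta+[B]_\theta$.

Consider the linear equation
$$dV_t=\big(B(X_{t-})V_{t-}+H_t\big)\,dZ_t.$$
Let $V^H$ be its solution with $V_0=0$. Let $J_t^xv$ be its solution along $X^x$ with $H=0$ and $V_0=v$. Define
$$p_t(x)=E\big[(J^x_{T-t})^\top\Phi(X^x_{T-t})\big],\qquad w_t=p_t\otimes b+\mathcal Dp_t .$$

By (3), (4), the Cauchy–Schwarz inequality and Gronwall's lemma, for $0<\theta\le1$,
$$\|J_t^x\|_k\le C_k,\quad \|J_t^x-I\|_\alpha\le Ct^{1/\alpha},\quad \|J_t^x-J_t^y\|_\alpha\le CN_\theta t^{1/\alpha}|x-y|^\theta.\tag{6}$$
Consequently
$$\|p_t\|\le C,\qquad [p_t]_\theta\le CN_\theta,\qquad \|w_t\|\le CN_\gamma.\tag{7}$$
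For $(\Phi,B)=(\nabla g,\nabla G)$ we have $p_t=\nabla P_{T-t}g$. Taking $\theta=r-1$ proves the first assertion of Proposition 5.

The smooth function $p_t(x)\cdot v$ solves the backward equation of the Markov process $(X,Jv)$. Written out, this equation is
$$(\partial_t+L)p=-B^*w,\qquad\text{where }(B^*w)\cdot v=w:(Bv).\tag{8}$$
In Itô's formula for $p_t(X_t)\cdot V_t^H$, the only remaining drift is therefore $w_t(X_t):H_t$. For predictable $H\in L^\alpha(dt\times dP)$, this gives
$$E[\Phi(X_T)\cdot V_T^H]=E\int_0^Tw_t(X_t):H_t\,dt.\tag{9}$$

Set
$$\|f\|_X=\Big(E\int_0^T|f_t(X_t)|^{\alpha'}dt\Big)^{1/\alpha'}.$$
By (3) and Gronwall's lemma, $\|V_T^H\|_\alpha\le C\|H\|_{L^\alpha}$. For a second pair $(\tilde\Phi,\tilde B)$, likewise $\|V_T^H-\tilde V_T^H\|_\alpha\le C\|B-\tilde B\|\,\|H\|_{L^\alpha}$. Duality in (9) yields
$$\|w\|_X\le C,\qquad \|w-\tilde w\|_X\le C\big(\|\Phi-\tilde\Phi\|+\|B-\tilde B\|\big).\tag{10}$$
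The first bound is uniform in the starting point and the horizon. By the Markov property,
$$E\Big[\int_s^T|w_t(X_t)|\,dt\;\Big|\;\mathcal F_s\Big]\le C.\tag{11}$$

The operator $\mathcal D$ uses up all $\gamma$ derivatives of $p$. The next lemma recovers half of them without any ellipticity. Put $\omega_t=(T-t)^{-\gamma/\alpha}$, and note that $\omega_t\ge1$ and $\int_0^T\omega_t\,dt\le C$.

**Lemma 6.** $[w_t]_{\gamma/2}\le CN_\gamma\,\omega_t$.

*Proof.* Write $N=N_\gamma$ and $q_t=\mathcal Dp_t$. By (7), it suffices to treat $q_t$ and pairs of points with $|x-y|\le1$.

For $s\le T-t$, the flow property gives
$$(p_t-P_sp_{t+s})(x)=E\big[(J_s^x-I)^\top p_{t+s}(X_s^x)\big].$$
By (4), (6) and (7), the $\gamma$-Hölder seminorm of this function is at most $CNs^{1/\alpha}$.

Next,
$$X_s^{x\oplus z}-X_s^x\oplus z=\psi_s(x\oplus z)-\psi_s(x)+(G(x)-G(X_s^x))z$$
has $L^\alpha$ norm at most $C|z|s^{1/\alpha}$. Hence
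$$|\mathcal DP_sf-P_s\mathcal Df|(x)\le\int E\big|f(X_s^{x\oplus z})-f(X_s^x\oplus z)\big|\,|z|\,\pi(dz)\le C[f]_\gamma s^{\gamma/\alpha}.$$
Together these estimates show that $\|q_t-P_sq_{t+s}\|\le CNs^{\gamma/\alpha}$.

For $0<\tau\le T-t$, the product rule and (8) give
$$E[p_{t+\tau}(X_\tau^x)\otimes M_\tau]=\int_0^\tau\Big(P_sq_{t+s}(x)-E\big[(B^*w_{t+s})(X_s^x)\otimes M_s\big]\Big)ds .$$
Since $\|M_s\|_\alpha\le Cs^{1/\alpha}$, it follows that
$$q_t(x)=\tau^{-1}E[p_{t+\tau}(X_\tau^x)\otimes M_\tau]+O(N\tau^{\gamma/\alpha}).$$
Hölder's inequality now gives
$$|q_t(x)-q_t(y)|\le CN\big(|x-y|^\gamma\tau^{-\gamma/\alpha}+\tau^{\gamma/\alpha}\big).$$
Take $\tau=(T-t)|x-y|^{\alpha/2}$. ∎

From now on $(\Phi,B)=(\nabla g,\nabla G)$. Let $\rho_\lambda$ be a standard mollifier supported in the ball of radius $\lambda$.

**Lemma 7.** *For each $\lambda\in(0,1]$ there is a field $w^\lambda$ with the following properties.*

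*(a) If $r<\alpha$, then $\|w-w^\lambda\|_X\le C\lambda^{r-1}$ and $[w_t^\lambda]_{\gamma/2}\le C\lambda^{r-\alpha}\omega_t$.*

*(b) If $r=\alpha$, then $\|w-w^\lambda\|_X\le C\lambda^{3\gamma/4}$ and $[w_t^\lambda]_\gamma\le C\lambda^{-\gamma/2}\omega_t$.*

*Proof.* (a) Take the field associated with $(\rho_\lambda*\Phi,\rho_\lambda*B)$. This pair is within $C\lambda^{r-1}$ of $(\Phi,B)$ and has $N_\gamma\le C\lambda^{r-\alpha}$. Apply (10) and Lemma 6.

(b) Here $N_\gamma\le C$. Take $w_t^\lambda=\rho_\lambda*w_t$. The second bound follows from Lemma 6.

For the first bound, put $u_t=P_{T-t}g$ and $p^\lambda=\rho_\lambda*p=\nabla\rho_\lambda*u$. Frozen generators commute with convolution, and $\partial_tu(y)=-L_yu(y)$. Therefore
$$(\partial_t+L)p^\lambda(x)=\int\nabla\rho_\lambda(x-y)\,(L_x-L_y)u(y)\,dy .$$
Let $|x-y|\le\lambda$ and $\Delta=G(x)-G(y)$. By Taylor's formula, (7) and Lemma 6,
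$$\begin{aligned}(L_x-L_y)u(y)&=p(y)\cdot\Delta b+\int\big[u((y\oplus z)+\Delta z)-u(y\oplus z)-p(y)\cdot\Delta z\big]\pi(dz)\\&=w(y):\Delta+O(\lambda^\alpha)\\&=w(x):\big(B(x)(x-y)\big)+O(\omega_t\lambda^{1+\gamma/2}).\end{aligned}$$
Since $\int y_j\,\partial_i\rho_\lambda(y)\,dy=-\delta_{ij}$, we get $(\partial_t+L)p^\lambda=-B^*w+O(\omega_t\lambda^{\gamma/2})$. By (7) and (8), the difference $f=p-p^\lambda$ thus satisfies
$$\|f_t\|\le C\lambda^\gamma,\qquad \|(\partial_t+L)f_t\|\le C\omega_t\lambda^{\gamma/2}.$$

Itô's formula for $|f_t(X_t)|^2$ now gives
$$E\int_0^T\!\!\int|f_t(X_t\oplus z)-f_t(X_t)|^2\,\pi(dz)\,dt\le C\lambda^{3\gamma/2}.$$
By Hölder's inequality in $z$,
$$|\mathcal Df(x)|^{\alpha'}\le C\int|f(x\oplus z)-f(x)|^{\alpha'}\pi(dz)\le C\lambda^{\gamma(\alpha'-2)}\int|f(x\oplus z)-f(x)|^2\pi(dz).$$
Hence $\|\mathcal Df\|_X\le C\lambda^{\gamma-\gamma/(2\alpha')}\le C\lambda^{3\gamma/4}$.

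Finally,
$$(\mathcal Dp^\lambda-\rho_\lambda*\mathcal Dp)(x)=\iint\rho_\lambda(x-y)\big[p(y+G(x)z)-p(y+G(y)z)\big]\otimes z\,\pi(dz)\,dy=O(\lambda^\gamma).$$
So $w-w^\lambda=f\otimes b+\mathcal Df+O(\lambda^\gamma)$, which proves the claim. ∎

## 4. Exchanging blocks of noise

Define
$$A_t=G(X_t)\quad\text{if }r<\alpha,\qquad A_t=G(X_t)-\int_0^tLG(X_s)\,ds\quad\text{if }r=\alpha .$$
In the second case $\|LG\|\le C$ and $A$ is a martingale. Put
$$\Psi(t,h)=E[w_t(X_t):(A_t-A_{t-h})],\qquad D(t,h)=2\Psi(t,h)-\Psi(t,2h).$$
Let $\sigma=r/\alpha$ if $r<\alpha$, and $\sigma=1+\gamma/(5\alpha)$ if $r=\alpha$. In both cases $\sigma\ne1$.

**Lemma 8.** *There are functions $D_n$, $n\ge0$, with $\int_0^TD_n(t)\,dt\le C2^{-n\sigma}$, such that $|D(t,h)|\le D_n(t)$ whenever $2^{-n-1}<h\le2^{-n}$ and $2h\le t$.*

*Proof.* Put $\xi=2^{-n/\alpha}$, $U=X_{t-2h}$ and $Q=A_t-2A_{t-h}+A_{t-2h}$. Then $D(t,h)=E[w_t(X_t):Q]$.

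Exchange the increment paths of $Z$ on $[t-2h,t-h]$ and $[t-h,t]$, and mark the resulting quantities with a prime. The exchange preserves the law of $Z$ and leaves $U$ unchanged. Hence
$$2D(t,h)=E\big[(w_t(X_t)-w_t(X_t')):Q\big]+E\big[w_t(X_t'):(Q+Q')\big].\tag{12}$$
We claim that
$$\|Q\|_\alpha\le C\xi,\qquad \|X_t-X_t'\|_\alpha\le C\xi^2,\qquad \|Q+Q'\|_\alpha\le C\xi^r.\tag{13}$$

The first bound follows from (4). For the others, let $\phi^i=\mathrm{id}+\psi^i$, $i=1,2$, be the flow maps of the two blocks. They are independent of each other and of $U$. We have
$$X_t-X_t'=[\psi^2(\phi^1U)-\psi^2(U)]-[\psi^1(\phi^2U)-\psi^1(U)].$$
Conditioning and applying (4) twice proves the second bound.

Let $\chi^i(x)=G(\phi^ix)-G(x)$. Since $G\in\mathcal C^r$,
$$|\chi^i(x)-\chi^i(y)|\le C|\psi^i(x)|\,|x-y|^{r-1}+C|\psi^i(x)-\psi^i(y)|.$$
Up to a term $O(h)$ that occurs only when $r=\alpha$,
$$Q+Q'=[\chi^2(\phi^1U)-\chi^2(U)]+[\chi^1(\phi^2U)-\chi^1(U)].$$
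The same conditioning bounds its norm by $C\xi(\xi^{r-1}+\xi)$. This proves (13).

For $\theta\le\gamma$, the first term of (12) is therefore at most
$$C\xi\,\|(w_t-w_t^\lambda)(X_t)\|_{\alpha'}+C\xi^{1+2\theta}[w_t^\lambda]_\theta\tag{14}$$
in absolute value.

*Case $r<\alpha$.* Take $\lambda=\xi$ and $\theta=\gamma/2$. By Lemma 7(a), the time integral of (14) is $O(\xi^r)$. The second term of (12) is bounded by $C\xi^r\|w_t(X_t)\|_{\alpha'}$, whose integral is $O(\xi^r)$ by (10).

*Case $r=\alpha$.* Take $\lambda=\xi^{8/5}$ and $\theta=\gamma$. By Lemma 7(b), the time integral of (14) is $O(\xi^{1+6\gamma/5})=O(\xi^{\alpha+\gamma/5})$.

Since $A$ is a martingale, $E[Q+Q'\mid U]=0$. We may thus subtract $w_t(U)$ from $w_t(X_t')$ in the second term of (12). By Lemma 6 and (13), that term is bounded by $C\omega_t\xi^{\alpha+\gamma/2}$.

All these bounds depend on $h$ only through $n$, so their sum defines $D_n$. ∎

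**Lemma 9.** $\displaystyle\Big|E\int_0^Tw_t(X_t):\big(G(X_t)-G(X_{\underline t})\big)\,dt\Big|\le C\delta^{r/\alpha}$.

*Proof.* Replacing $G(X)$ by $A$ costs $O(\delta)$, by (10). Put $h=t-\underline t\le\delta\wedge t$, and choose $\ell\ge0$ with $t/2<2^\ell h\le t$. Then
$$\Psi(t,h)=\sum_{0\le j<\ell}2^{-j-1}D(t,2^jh)+2^{-\ell}\Psi(t,2^\ell h).$$
The sum is bounded by $\sum_n\min(1,2^n\delta)D_n(t)$. Since $\sigma\ne1$, its time integral is at most $C\delta^{\sigma\wedge1}=C\delta^{r/\alpha}$.

We also have $2^{-\ell}\le2h/t\le2(\delta/t)^{r/\alpha}$. So the last term is bounded by
$$C\delta^{r/\alpha}\,t^{(1-r)/\alpha}\,\|w_t(X_t)\|_{\alpha'}.$$
Its integral is $O(\delta^{r/\alpha})$. For $r<\alpha$ this follows from Hölder's inequality, (10) and $r<2$. For $r=\alpha$ it follows from $\|w_t\|\le C$. ∎

**End of the proof of Proposition 5.** We have $e=V^H$, where
$$H_t=G(Y_{\underline t})-G(X_{t-})-B(X_{t-})e_{t-}.$$
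Taylor's formula, (5) and (9) give
$$Eg(Y_T)-Eg(X_T)=E\int_0^Tw_t(X_t):H_t\,dt+O(\eta^r).$$
For almost every $t$, we have $H_t=-(G(X_t)-G(X_{\underline t}))+R_t^1+R_t^2$, where
$$\begin{aligned}R_t^1&=G(Y_{\underline t})-G(X_{\underline t})-B(X_{\underline t})e_{\underline t},\\ R_t^2&=(B(X_{\underline t})-B(X_t))e_{\underline t}+B(X_t)(e_{\underline t}-e_t).\end{aligned}$$
Lemma 9 handles the first term.

Conditioning at time $\underline t$ and using (4) and (5) gives $\|R_t^2\|_\alpha\le C\eta^r$. By (10), $R^2$ contributes $O(\eta^r)$.

Finally, $|R_t^1|\le C\max_{t_i<t}|e_{t_i}|^r$. Write this running maximum as $\sum_ia_i\mathbf 1_{t>t_i}$, with $a_i\ge0$ and $\mathcal F_{t_i}$-measurable. By (11) and (5), $R^1$ contributes at most
$$C\sum_iE\Big[a_i\int_{t_i}^T|w_t(X_t)|\,dt\Big]\le CE\max_i|e_{t_i}|^r\le C\eta^r.$$
Since $\eta^r=\delta^{r/\alpha}$, the proof is complete. ∎

## 5. Large jumps

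**Proof of Theorem 1.** For $|z|\ge1$, the chain rule gives $|v(\cdot\oplus z)|_r\le C|z|^r|v|_r$. So the moment assumption implies (B).

Assume (B). By Proposition 5 we may suppose $\Lambda=\pi(|z|>1)>0$. Put $\bar{\mathcal B}=\mathcal B/\Lambda$. Let $Z^0$ be $Z$ with its jumps larger than 1 removed, and let $P^0$ be the corresponding semigroup.

Let $N$ be the number of large jumps in $[0,1]$. Given $N$, the probability that two of them fall in one cell of the partition is at most $N^2\delta$. This event contributes $O(\delta\|g\|)$ to the error.

Outside this event, condition on the times of the large jumps. Split $[0,1]$ into at most $2N+1$ blocks: the cells containing a large jump, and the maximal runs of other cells. The conditional expectations of $g(X_1)$ and $g(Y_1)$ are products of Markov operators, one for each block, applied to $g$.

On every block, the exact and Euler operators applied to $v$ differ by at most $C|v|_r\delta^{r/\alpha}$ in supremum norm. On blocks without a large jump this is Proposition 5. On a cell of length $h$ with one large jump, the two operators are
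$$P^0_{h'}\bar{\mathcal B}P^0_{h-h'}v(x)\qquad\text{and}\qquad\frac1\Lambda\int_{|z|>1}Ev\big((x\oplus z)+G(x)Z_h^0\big)\,\pi(dz),$$
for some $h'\in[0,h]$. Both are within $C|v|_rh^{r/\alpha}$ of $\bar{\mathcal B}v(x)$. This follows from (B) and the Taylor estimate
$$|Ev(y+U)-v(y)|\le C|v|_rh^{r/\alpha},$$
which holds whenever $E|U|^\alpha\le Ch$ and, if $r>1$, $|EU|\le Ch$.

Now telescope the two products, keeping Euler operators on the left and exact operators on the right. The former contract the supremum norm. The latter are bounded on $\mathcal C^r$, by Proposition 5 and (B). The conditional error is therefore at most $(2N+1)C^{N+1}|g|_r\delta^{r/\alpha}$. Averaging over the Poisson variable $N$ finishes the proof. ∎

**Proof of Corollary 3.** Put $h=G^\lambda$. A nonnegative function $h\in\mathcal C^2$ satisfies $(h')^2\le2[h']_1h$. So $(h+\epsilon)^{1/\lambda}$ is bounded in $\mathcal C^2$ as $\epsilon\downarrow0$, and $G\in\mathcal C^2$.

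We check (B) for $r=2$, and may take $v$ smooth. Up to a constant factor, $\mathcal Bv(x)=F(x,h(x))$, where
$$F(x,s)=\lambda\int_{|z|>1}v(x+s^{1/\lambda}z)\frac{dz}{|z|^{1+\lambda}}=2v(x)+s\int_s^\infty\Delta(x,y)\frac{dy}{y^2}$$
and $\Delta(x,y)=v(x+y^{1/\lambda})+v(x-y^{1/\lambda})-2v(x)$.

The first expression bounds $F$, $F_x$ and $F_{xx}$ by $C|v|_2$. The second gives
$$F_s=\int_s^\infty\Delta(x,y)\frac{dy}{y^2}-\frac{\Delta(x,s)}s,\qquad F_{ss}=-\frac{\Delta_y(x,s)}s .$$
Moreover,
$$|\Delta|+|\Delta_x|\le C|v|_2\min(1,y^{1/\lambda}),\qquad |\Delta_y|\le C|v|_2\,y^{2/\lambda-1}.$$
Since $\lambda<1$, the derivatives $F_s$, $F_{xs}$ and $F_{ss}$ are bounded by $C|v|_2$ for $0<s\le\|h\|$. This proves (B).

Theorem 1 now gives $|\mathcal E(g)|\le C|g|_2\delta$. For $\nu<2$, mollify $g$ with an even kernel at scale $\sqrt\delta$. This changes $g$ by at most $C|g|_\nu\delta^{\nu/2}$, and the mollified function has $\mathcal C^2$ norm at most $C|g|_\nu\delta^{\nu/2-1}$. ∎

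## 6. Proof of Theorem 2

We construct a solution that stays on a surface which its Euler scheme leaves.

Fix $a\in(0,\alpha)$. Let $Z^1,Z^2$ be independent symmetric pure jump processes with Lévy measure $\pi_0(dz)=|z|^{-1-a}\mathbf 1_{|z|\le1}dz$. If $\alpha=2$, we may instead take Brownian motions and set $a=2$. Put
$$\eta=n^{-1/a},\qquad \Sigma_k=\sum_{i=1}^k\Delta_iZ^1\,\Delta_iZ^2,$$
where $\Delta_i$ denotes the $i$th grid increment. There is $c_0>0$ such that, for large $n$,
$$P(|\Sigma_k|\ge c_0\eta)\ge c_0\qquad(n/2\le k\le n).\tag{15}$$

In the Brownian case, (15) follows from the central limit theorem. In the jump case, flipping the sign of the first jump of modulus larger than $y$ shows that
$$P(|\Delta_iZ^1|>y)\ge\tfrac12\big(1-e^{-\pi_0(|z|>y)/n}\big).$$
Apply this to $Z^1$ with $y=1/2$ and to $Z^2$ with $y=\eta$. Each summand of $\Sigma_k$ then exceeds $\eta/2$ in modulus with probability at least $c/n$. The summands are independent and symmetric, so flipping the first such summand proves (15).

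Let $\chi\in C_c^\infty(\mathbb R^3)$ equal 1 on the ball of radius $R\ge2$. Starting from 0, consider
$$dX^1=\chi(X_-)\,dZ^1,\qquad dX^2=\chi(X_-)\,dZ^2,\qquad dX^3=\chi(X_-)\big(X^2_-\,dZ^1+X^1_-\,dZ^2\big).$$
Put $f(x)=\chi(x)(x_1x_2-x_3)$. Since $[Z^1,Z^2]=0$, the product rule gives $f(X_t)=0$ for all $t$.

Without the cutoff, the Euler scheme satisfies $Y^1Y^2-Y^3=\Sigma_k$ at time $k/n$. It is also a martingale bounded in $L^2$ uniformly in $n$. By Doob's inequality, for large $R$ it stays in the ball with probability at least $1-c_0/2$. Hence the scheme with the cutoff satisfies
$$P\big(|f(Y_{k/n})|\ge c_0\eta\big)\ge c_0/2\qquad(n/2\le k\le n).\tag{16}$$

There are four cases, according to which parameter attains the minimum in $\kappa$. In each case $g(X_1)=0$ and $g(Y_1)\ge0$.

1. *The minimum is $\nu<\alpha$.* Take $g=|f|^\nu\in\mathcal C^\nu$. By (16), $\mathcal E(g)\ge c\eta^\nu$.

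2. *The minimum is $\beta<\alpha$.* Then $\alpha>1$, so a drift is allowed. Add a coordinate $dX^4=|f(X)|^\beta dt$ with $X_0^4=0$, and take $g=\arctan x_4$. Since $0\le Y_1^4\le C$, we get $\mathcal E(g)\ge cEY_1^4\ge c\eta^\beta$.

3. *The minimum is $\mu<\alpha$.* Fix $\mu'>\mu$. Let $Z^3$ be an independent compound Poisson process of rate 1 whose jumps have tail $y^{-\mu'}$ for $y\ge1$. Add $dX^4=f(X_-)\,dZ^3$ with $X_0^4=0$, and take $g=x_4^2/(1+x_4^2)$. With fixed positive probability, $Z^3$ jumps exactly once and does so after time $3/4$. By independence and (16), $P(|Y_1^4|\ge1)\ge c\eta^{\mu'}$. So $\mathcal E(g)\ge c\eta^{\mu'}$.

4. *The minimum is $\alpha$.* Take $Z^1,Z^2$ to be independent unit Poisson processes instead, and let $g=f^2$. With probability $e^{-2}/n$, each jumps exactly once and the two jumps lie in the same cell. Then $Y_1=(1,1,0)$, so $\mathcal E(g)\ge e^{-2}/n$.

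Choosing $a$ close to $\alpha$ and $\mu'$ close to $\mu$ proves the first assertion. The Brownian versions of cases 1 and 2 prove the second. ∎

## 7. Proof of Theorem 4

### The upper bound

Here $\kappa=\min(1,2\beta/\alpha)$, and we assume $|g|_{\alpha+\beta}\le1$. If $\alpha<2$ and $\beta>1$, we can decrease $\beta$ into $(\alpha/2,1)$ without changing $\kappa$. So assume that either $\beta<1$, or $\alpha=2$ and $1<\beta<2$. Put $\theta=\beta\wedge1$.

For a constant pair $\zeta=(A,b)$ with $A$ invertible, let $L_\zeta$ and $P_v^\zeta$ be the generator and semigroup of $bv+AS_v$. The component $b$ is omitted if $\alpha<1$. The function $c(x)=(G(x),b(x))$ takes values in a compact set of such pairs. All estimates below are uniform on a neighbourhood of that set.

We use the following result of [MZ, Section 3]. Equation (2) has a unique weak solution, and the backward equation
$$\partial_tu_t(x)+L_{c(x)}u_t(x)=0,\qquad u_1=g,$$
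has a solution with $\sup_t|u_t|_{\alpha+\beta}\le C$. As there, Itô's formula gives
$$\mathcal E(g)=\int_0^1E\big[(L_{c(Y_{\underline t})}-L_{c(Y_t)})u_t(Y_t)\big]\,dt.\tag{17}$$

**Step 1: constant-coefficient estimates.** For $\alpha<2$,
$$L_\zeta\varphi(x)=b\cdot\nabla\varphi(x)+C_{d,\alpha}\int\frac{\varphi(x+z)+\varphi(x-z)-2\varphi(x)}{|\det A|\,|A^{-1}z|^{d+\alpha}}\,dz .$$
The kernel and its $A$-derivatives are $O(|z|^{-d-\alpha})$. So if $\dot L$ is $L_\zeta$ or one of its $\zeta$-derivatives, then for $0<v\le1$,
$$|\dot L\varphi|_\beta\le C|\varphi|_{\alpha+\beta},\qquad \|\dot L\varphi\|\le Cv^{-1}\big(\|\varphi\|+v^{2/\alpha}\|\nabla^2\varphi\|\big).\tag{18}$$
For the first bound, compare two points $x,x'$ and split the integral at $|z|=|x-x'|$. For the second, split it at $|z|=v^{1/\alpha}$. The drift obeys both bounds because it occurs only when $\alpha\ge1$. For $\alpha=2$, both bounds are immediate.

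Next, for $j\le2$, $l\le1$ and $0<v\le1$,
$$\|\nabla^j\partial_\zeta^l\partial_vP_v^\zeta c\|\le Cv^{(\beta-j)/\alpha-1}.\tag{19}$$
For $\beta<1$, differentiate the transition density. Use scaling and the standard bounds $|\nabla^k\mathsf p(z)|\le C_k(1+|z|)^{-d-\alpha-k}$ for the density $\mathsf p$ of $S_1$. The operations $\nabla$, $\partial_v$ and $\partial_\zeta$ cost factors of at most $v^{-1/\alpha}$, $v^{-1}$ and $1$, respectively. The resulting kernel has integral zero and a finite moment of order $\beta<\alpha$. Testing it against $c\in\mathcal C^\beta$ therefore gains $v^{\beta/\alpha}$.

For $\alpha=2$ and $\beta>1$, use $\partial_vP_v^\zeta=L_\zeta P_v^\zeta$ and $\partial_\zeta P_v^\zeta=v(\partial_\zeta L_\zeta)P_v^\zeta$. Then (19) follows from the Gaussian bounds $\|\nabla P_v^\zeta c\|\le C$ and $\|\nabla^kP_v^\zeta c\|\le Cv^{(\beta-k)/2}$ for $k\ge2$.

Finally, Itô's formula for a cutoff function at scale $y\le1$, together with (18), gives $P(|Y_t-Y_s|>y)\le C|t-s|y^{-\alpha}$. Integrating in $y$ yields
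$$E\big[|Y_t-Y_s|^\rho\wedge1\big]\le C|t-s|^{\min(1,\rho/\alpha)}\qquad(0<\rho\ne\alpha).\tag{20}$$
By the Itô isometry, (20) also holds for $\rho=\alpha=2$.

**Step 2: linearisation.** Fix $t$, and put $s=\underline t$ and $h=t-s$. Let
$$f(x)=\partial_\zeta L_\zeta u_t(x)\big|_{\zeta=c(x)}.$$
By (18), $|f|_\theta\le C$. Expand the integrand of (17) to first order in $\zeta$, and then replace $f(Y_t)$ by $f(Y_s)$. Both remainders are bounded by $C(|Y_t-Y_s|^{2\theta}\wedge1)$. By (20), the integrand equals
$$-E\big[f(Y_s)\cdot(c(Y_t)-c(Y_s))\big]+O(\delta^\kappa).\tag{21}$$
A direct estimate of this expectation gives only $\delta^{\beta/\alpha}$. We improve it by using the smoothing from the noise before time $s$.

**Step 3: freezing at dyadic scales.** For $0\le v\le s$, define
$$\Theta_v(y,y')=f(y')\cdot\big(P_{v+h}^{c(y')}c-P_v^{c(y')}c\big)(y).$$
Integrating (19) over $[v,v+h]$ and using (18), we obtain
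$$\sup_y|\Theta_v(y,\cdot)|_\theta\le C\delta(v+\delta)^{\beta/\alpha-1},\tag{22}$$
$$\|(L_\zeta-L_{\zeta'})\Theta_v(\cdot,y')\|\le C|\zeta-\zeta'|\,\delta\,v^{\beta/\alpha-2}\qquad(v>0).\tag{23}$$
For grid values $\tau\le s$, put $I(\tau)=E\,\Theta_\tau(Y_{s-\tau},Y_{s-\tau})$. The expectation in (21) is $I(0)$.

Suppose that $(\tau,\tau')=(0,\delta)$ or $\delta\le\tau<\tau'\le2\tau$, with $\tau'\le s$. We claim that
$$|I(\tau)-I(\tau')|\le C\delta\,(\tau')^{(\beta+\theta)/\alpha-1}.\tag{24}$$
Put $y'=Y_{s-\tau'}$. By (22) and (20), $I(\tau)$ differs from $E\,\Theta_\tau(Y_{s-\tau},y')$ by at most the right side of (24).

If $(\tau,\tau')=(0,\delta)$, this last expectation equals $I(\tau')$, because one Euler step has transition operator $P_\delta^{c(y')}$.

Otherwise, use $\partial_v\Theta_v=L_{c(y')}\Theta_v$ and Itô's formula to get
$$E\,\Theta_\tau(Y_{s-\tau},y')-I(\tau')=\int_\tau^{\tau'}E\Big[\big(L_{c(Y_{\underline{s-v}})}-L_{c(y')}\big)\Theta_v(\cdot,y')(Y_{s-v})\Big]dv .$$
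By (23) and (20), this is bounded by $C\tau\cdot\tau^{\theta/\alpha}\cdot\delta\tau^{\beta/\alpha-2}$. This proves (24).

Sum (24) along $0,\delta,2\delta,4\delta,\dots,s$. Since $\beta+\theta\ne\alpha$, the sum is geometric and is $O(\delta^\kappa)$. By (22), $|I(s)|\le C\delta t^{\beta/\alpha-1}$. Hence
$$|I(0)|\le C\delta^\kappa+C\delta t^{\beta/\alpha-1}.$$
Integrating in $t$ proves (a).

### The lower bound

Take $x=0$ and $G_n=a^{1/\alpha}$, where
$$a(y)=1+\epsilon\cos ky,\qquad k=(\Lambda n)^{1/\alpha},\qquad \epsilon=k^{-\beta}.$$
The constant $\Lambda\ge2$ will be fixed below. For large $n$ we have $a\ge1/2$ and $|G_n|_\beta\le C$. Since $2\beta<\alpha$, we also have $k^{-\alpha}\le\epsilon^2$ and $\delta=o(\epsilon^2)$.

*The solution.* Put $m_\xi(t)=E\cos(\xi X_t)$. By Itô's formula,
$$m_\xi'=-|\xi|^\alpha\Big(m_\xi+\frac\epsilon2(m_{\xi+k}+m_{\xi-k})\Big).$$
In particular $|m_\xi(t)-e^{-t|\xi|^\alpha}|\le\epsilon$. For $\xi=1\pm k$, the equation reads
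$$m_{1\pm k}=-|1\pm k|^{-\alpha}m_{1\pm k}'-\frac\epsilon2(m_1+m_{1\pm2k}).$$
Multiplying by $e^t$ and integrating by parts gives $\int_0^1e^tm_{1\pm k}\,dt=-\epsilon/2+O(\epsilon^2)$. Therefore
$$e\,m_1(1)=1-\frac\epsilon2\int_0^1e^t(m_{1+k}+m_{1-k})\,dt=1+\frac{\epsilon^2}2+O(\epsilon^3).\tag{25}$$

*The scheme.* Put $\hat m_\xi(i)=E\cos(\xi Y_{i\delta})$. Then
$$\hat m_\xi(i+1)=E\big[\cos(\xi Y_{i\delta})\,e^{-\delta|\xi|^\alpha a(Y_{i\delta})}\big].$$
For $\xi=1\pm k$ and large $n$, we have $\delta|\xi|^\alpha\in[\Lambda/2,2\Lambda]$. The exponential is then within $2\Lambda e^{-\Lambda/4}\epsilon$ of the constant $e^{-\delta|\xi|^\alpha}\le1/2$. By induction,
$$|\hat m_{1\pm k}(i)|\le2^{-i}+4\Lambda e^{-\Lambda/4}\epsilon .$$
For $\xi=1$, the recursion gives
$$e^\delta\hat m_1(i+1)=\hat m_1(i)-\frac{\delta\epsilon}2\big(\hat m_{1+k}(i)+\hat m_{1-k}(i)\big)+O(\delta^2).$$
Multiplying by $e^{i\delta}$ and summing, we obtain
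$$|e\,\hat m_1(n)-1|\le C\big(\Lambda e^{-\Lambda/4}\epsilon^2+\delta\big)$$
with an absolute constant $C$.

Fix $\Lambda$ so that $C\Lambda e^{-\Lambda/4}\le1/4$. Comparing with (25) gives, for large $n$,
$$|\mathcal E(\cos)|\ge c\epsilon^2=c\,(\Lambda n)^{-2\beta/\alpha}.$$
This proves (b). ∎
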